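\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\bH{\mathbb{H}}
\newcommand\cH{\mathcal{H}}
\newcommand\ep{\varepsilon}

\begin{document}

\title[Critical exponents for SPDEs with a colored noise]{Critical exponents for stochastic partial differential equations with a super-linear diffusion coefficient and a general homogeneous colored noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global solvability and explosion are studied for
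$$du=(a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu)\,dt+\xi|u|^{1+\lambda}dF,\qquad (t,x)\in(0,\infty)\times\bR^d,$$
where the coefficients are random and $F$ has spatial covariance $f$. For every $f$ satisfying the reinforced Dalang condition, we find the critical exponent $\lambda_*$ for the class of all bounded $\xi$. For a fixed positive and uniformly continuous $\xi$ and a radially decreasing $f$, we give a necessary and sufficient condition for the solution to be global for every $\lambda$. The transition occurs at logarithmic singularities. If $f(x)\sim\log\log(1/|x|)$, there is no explosion for any $\lambda$. If $f(x)\sim(\log (1/|x|))^\beta$, explosion occurs for large $\lambda$, but its onset lies strictly above the value $1/d$ given by scaling.
\end{abstract}

\maketitle

\section{Introduction}

A noise whose coefficient grows faster than linearly can make the solution of a parabolic equation explode, even without a reaction term. This article asks how the admissible growth depends on the spatial covariance of the noise. We consider
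\begin{equation}\label{eq}
du=Lu\,dt+\xi|u|^{1+\lambda}dF,\quad (t,x)\in(0,\infty)\times\bR^d;\qquad u(0,\cdot)=u_0\ge0,
\end{equation}
where $Lu=a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu$ and $\lambda>0$. All coefficients depend on $(\omega,t,x)$. The Gaussian noise $F$ is white in time, and its spatial covariance $f$ is nonnegative and nonnegative definite.

We first recall what is known. For space-time white noise in one dimension, Mueller \cite{M91} proved global existence for $\lambda<1/2$, and Krylov \cite[Section 8.4]{K} extended this to random coefficients. Explosion was found by Mueller and Sowers \cite{MS} for large $\lambda$, and by Mueller \cite{M00} for all $\lambda>1/2$. Salins \cite{S} showed that there is no explosion at $\lambda=1/2$.

For colored noise, the results we know of are sufficient conditions for global existence. For the Riesz kernel $|x|^{-\alpha}$ on a bounded domain, Franzova \cite{F} obtained the range $\lambda<(2-\alpha)/(2d)$. Salins and Zhang \cite{SZ} added the endpoint, treated more general kernels with power bounds, and conjectured that this value is critical. Equation \eqref{eq} itself was solved by Choi and Han \cite[Theorem 3.10]{CH} in three cases: $\lambda<1/2$ if $d=1$; $\lambda<1/(2d)$ if $d\ge2$ and $f$ satisfies an integrability condition depending on $\lambda$; and $\lambda<1/d$ if $f$ is bounded and continuous. A dissipative reaction term was added in \cite{HY}.

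The present article contains three results. First, in the setting of \cite{CH}, we replace the three conditions by the single condition $\lambda<\lambda_*$, where $\lambda_*$ is read off from the decay of Dalang's integral. We prove that $\lambda_*$ cannot be increased for any covariance (Theorem \ref{A}). No scaling, symmetry or monotonicity of $f$ is assumed.

Second, we show that for a fixed continuous coefficient, such as $\xi\equiv1$, the answer can be different. Let $n(R)$ be the mass of the spectral measure in the ball of radius $R$. For radially decreasing $f$, the solution is global for every $\lambda$ if and only if
$$\liminf_{R\to\infty}\frac{n(R^\kappa)}{n(R)}=1\quad\text{for all }\kappa>1.$$
If, in addition, $n(R)=R^{\alpha+o(1)}$, then $\lambda_*$ remains critical if and only if all these lower limits are infinite (Corollary \ref{C}).

Third, logarithmically correlated noises lie strictly between these two regimes (Theorem \ref{D}). For example, let $f$ be the covariance of the massive Gaussian free field on $\bR^2$, so that $\lambda_*=1/2$. Then the solution is global for $\lambda$ slightly above $1/2$, and it explodes for $\lambda>2$.

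Some questions remain open here. We do not treat the endpoint $\lambda=\lambda_*$ in Theorem \ref{A}. In the logarithmic case we bound the onset of explosion from both sides but do not compute it.

Several tools come from earlier work. The combination of $L_p$-theory with a bound on the total mass is that of \cite{M91,K,CH}. The use of the quadratic variation of the mass is due to Salins \cite{S}. Producing explosion scale by scale goes back to \cite{MS,M00}, and negative powers were used as Khasminskii functions for related equations in \cite{SZ2}. The functional in Section \ref{s:cont} is a smoothed local Lorentz quasi-norm. Its small power of a local average is in the spirit of the fractional moment method for directed polymers; see \cite{La}.

Section \ref{s:pre} collects facts on the noise and the local solution, and Section \ref{s:main} states the results. Sections \ref{s:bdd} and \ref{s:cont} prove global solvability for bounded and for continuous $\xi$. Section \ref{s:exp} proves explosion.

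We close with notation. The open ball of radius $r$ about $x$ is $B_r(x)$, and $B_r=B_r(0)$. We write $(g,h)=\int gh\,dx$, $\hat g(\zeta)=\int e^{-i\zeta\cdot x}g\,dx$ and $D_i=\partial/\partial x^i$. The formal adjoint of $L$ is $L^*$, and $C_0$ is the space of continuous functions vanishing at infinity. The letter $N$ denotes a positive constant that may change from line to line and does not depend on the radii and heights being varied. Auxiliary notation is local to each of Sections \ref{s:bdd}--\ref{s:exp}.

\section{Preliminaries}\label{s:pre}

\subsection{The noise and its spectral measure}

Let $(\Omega,\mathcal F,\{\mathcal F_t\},\bP)$ satisfy the usual conditions. Let $f\neq0$ be a nonnegative and nonnegative definite tempered distribution. It is given by a measure $\mu$, and we normalize its spectral measure $\nu$ by
$$\langle g,h\rangle_f:=\iint g(x)h(x-y)\,dx\,\mu(dy)=\int\hat g\,\overline{\hat h}\,d\nu,\qquad \|g\|_f^2:=\langle g,g\rangle_f .$$
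As in \cite{FS,CH}, we write $dF=\sum_kv_k\,dW^k$. Here the $W^k$ are independent Wiener processes, and the bounded functions $\boldsymbol v=(v_k)$ satisfy $\sum_k(g,v_k)(h,v_k)=\langle g,h\rangle_f$. Since $\mu\ge0$, the form $\langle g,h\rangle_f$ is nonnegative and monotone on nonnegative functions. We use this without comment. Put
$$n(R):=\nu(\{|\zeta|\le R\}),\qquad \Upsilon_s(t):=\int\frac{\nu(d\zeta)}{(t+|\zeta|^2)^{1-s}},\qquad \Upsilon:=\Upsilon_0 .$$
Thus $\Upsilon$ is Dalang's integral \cite{Da}.

\begin{lem}\label{l:n}
\begin{enumerate}[(i)]
\item For $R>0$ we have $0<n(2R)\le Nn(R)$ and $N^{-1}n(R)\le R^d\mu(B_{1/R})\le Nn(R)$.
\item If $g\ge0$ is bounded and supported in a ball of radius $r$, then $\|g\|_f^2\ge\frac14n(1/r)\|g\|_{L_1}^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\hat\chi=\psi*\psi$, where $\psi\geq0$ is smooth, even, and positive exactly on $B_{1/2}$. Then $\chi\ge0$, and $\chi>0$ on $\overline{B_1}$. The quantity
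$$\int\hat\chi\Big(\frac{\zeta-\zeta_0}R\Big)\nu(d\zeta)=R^d\int e^{i\zeta_0\cdot x}\chi(Rx)\,\mu(dx)$$
is largest at $\zeta_0=0$, where it is at most $Nn(R)$. Hence every ball of radius $R/2$ has $\nu$-measure at most $Nn(R)$, and $R^d\mu(B_{1/R})\le Nn(R)$. Covering gives the doubling property and, since $\nu\neq0$, positivity. Exchanging $\mu$ and $\nu$ gives the remaining inequality. For (ii), note that $|\hat g(\zeta)|\ge\cos(1)\|g\|_{L_1}$ when $|\zeta|\le1/r$.
\end{proof}

The following assumption is in force throughout. Part (i) contains the reinforced Dalang condition.

\begin{assumption}\label{a:st}
\begin{enumerate}[(i)]
\item $\gamma\in(0,1)$, $\Upsilon_\gamma(1)<\infty$ and $p>(d+2)/\gamma$.
\item The functions $a^{ij}=a^{ji},b^i,c,\xi$ are predictable and Borel in $x$. For some $K\ge1$ and all $(\omega,t)$, the eigenvalues of $(a^{ij})$ lie in $[K^{-1},K]$, the $C^2(\bR^d)$-norms of $a^{ij},b^i,c$ are at most $K$, and $|\xi|\le K$.
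\item $u_0\ge0$ and $u_0\in L_p(\Omega,\mathcal F_0;H_p^{\gamma-2/p})\cap L_1(\Omega;L_1)$.
\end{enumerate}
\end{assumption}

Directly from the definitions, for $0<r\le1$,
\begin{equation}\label{e:ups}
N^{-1}r^2\le r^2n(1/r)\le2\Upsilon(r^{-2})\le Nr^{2\gamma}.
\end{equation}

\subsection{Stochastic Banach spaces and the local solution}

We use the spaces of \cite{K,CH}. Thus $H^s_m$ is the Bessel potential space, $\bH^s_m(\tau)$ is the space of predictable $H^s_m$-valued processes that are $m$-integrable on $\{0<t\le\tau\}$, and $U^s_m=L_m(\Omega,\mathcal F_0;H_m^{s-2/m})$. The space $\cH^s_m(\tau)$ consists of those $z\in\bH^s_m(\tau)$ with $z(0)\in U^s_m$ and $dz=g^0dt+g^kdW^k$, where $g^0\in\bH^{s-2}_m(\tau)$ and $(g^k)\in\bH_m^{s-1}(\tau,l_2)$. Finally, $z\in\cH^s_{m,loc}$ if $z\in\cH^s_m(\tau_j)$ for some bounded stopping times $\tau_j\uparrow\infty$.

The next theorem is contained in \cite[Theorems 5.1 and 7.2, Corollary 5.11]{K}; see also \cite[Theorem 4.2]{CH}.

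\begin{thm}\label{t:K}
Let $s\in(0,1]$, $m\ge2$, $z_0\in U^s_m$ and $g\in\bH^{s-1}_m(T,l_2)$. The problem $dz=Lz\,dt+g^kdW^k$, $z(0)=z_0$, has a unique solution in $\cH^s_m(T)$. The solution is the same for all pairs $(s,m)$ for which the data are admissible. If $0<\delta<s-(d+2)/m$, then $z\in C([0,T];C_0)$ a.s. and
$$\bE\sup_{t\le T}|z(t)|^m_{C^\delta}\le N\big(\|z_0\|^m_{U^s_m}+\|g\|^m_{\bH_m^{s-1}(T,l_2)}\big).$$
Unique solvability, also up to bounded stopping times, persists when $g=g(z)$ is uniformly Lipschitz from $L_m$ to $H^{s-1}_m(l_2)$.
\end{thm}

The following bound is a version, with a parameter, of estimates in \cite{FS} and \cite[Lemma 4.4]{CH}.

\begin{lem}\label{l:mult}
For $t\ge1$, $s\in(0,\gamma]$ and $m\ge2$,
$$\|(t-\Delta)^{(s-1)/2}(g\boldsymbol v)\|_{L_m(l_2)}\le\Upsilon_s(t)^{1/2}\|g\|_{L_m}.$$
\end{lem}

\begin{proof}
The kernel $\mathcal R$ of $(t-\Delta)^{(s-1)/2}$ is even and nonnegative, and $\int\mathcal R*\mathcal R\,d\mu=\Upsilon_s(t)$. The squared $l_2$-norm at $x$ is
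$$\|\mathcal R(x-\cdot)g\|_f^2\le\iint\mathcal R(y)\mathcal R(y+y')\,|g(x-y)g(x-y-y')|\,dy\,\mu(dy').$$
Now apply Minkowski's inequality in $L_{m/2}$.
\end{proof}

By these two results, \eqref{eq} with $(|u|\wedge M)^{1+\lambda}$ in place of $|u|^{1+\lambda}$ has a unique solution in $\cH^\gamma_p(T)$ for all $T$. It is nonnegative by the maximum principle \cite[Theorem 5.1]{CH}, whose proof uses the size of $f$ only through the bound of Lemma \ref{l:mult} with $t=1$. By uniqueness, these solutions patch together to a solution $u\ge0$ on $[0,\tau_\infty)$, where
$$\tau_M:=\inf\{t:\|u(t)\|_{L_\infty}\ge M\},\qquad\tau_\infty:=\lim_{M\to\infty}\tau_M .$$
This solution is continuous with values in $C_0$, and $u\in\cH_p^\gamma(\tau_M\wedge T)$.

We call $u$ \emph{global} if $\tau_\infty=\infty$ a.s. Any solution in $\cH^\gamma_{p,loc}$ is bounded on bounded time intervals and agrees with $u$ up to each $\tau_M$. Hence $u$ is global exactly when \eqref{eq} has a solution in $\cH^\gamma_{p,loc}$, and that solution is unique. We say that $u$ \emph{explodes} if $\bP(\tau_\infty\le T)>0$ for every $T>0$.

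Put $\theta_S:=\inf\{t<\tau_\infty:\|u(t)\|_{L_1}>S\}$ and $\psi(x):=e^{1-\sqrt{1+|x|^2}}$.

\begin{lem}\label{l:mass}
With $N$ independent of $S$ and $\xi$,
$$\bP\Big(\sup_{t<T\wedge\tau_\infty}\|u(t)\|_{L_1}>S\Big)\le N/S.$$
If $\xi\ge K^{-1}$, then for all $M$,
$$\bE\int_0^{\tau_M\wedge\theta_S\wedge T}\|u^{1+\lambda}\|_f^2\,dt\le NS^2.$$
\end{lem}

\begin{proof}
The functions $\psi_j=\psi(\cdot/j)$ increase to $1$, and $|L^*\psi_j|\le N\psi_j$. Hence $e^{-Nt}(u,\psi_j)$ is a nonnegative local supermartingale. The maximal inequality and $j\to\infty$ give the first bound. On $\{\theta_S>0\}$ we have $(u,\psi_j)\le S$ up to time $\theta_S$. It\^o's formula for $(u,\psi_j)^2$ therefore bounds the expected integral of $\|\xi u^{1+\lambda}\psi_j\|_f^2$ by $NS^2$. Let $j\to\infty$ again.
\end{proof}

\section{Main results}\label{s:main}

\subsection{Bounded coefficients $\xi$}

Define
\begin{equation}\label{e:ls}
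\lambda_*:=\frac1d\,\limsup_{t\to\infty}\frac{-\log\Upsilon(t)}{\log t}.
\end{equation}
By \eqref{e:ups}, $\gamma/d\le\lambda_*\le1/d$.

\begin{thm}\label{A}
\begin{enumerate}[(i)]
\item If $\lambda<\lambda_*$, then \eqref{eq} has a unique solution in $\cH^\gamma_{p,loc}$.
\item Let $\lambda>\lambda_*$, $T>0$ and $\bP(u_0\ne0)>0$. There are $\ep\in(0,1)$ and a predictable $\xi$ with values in $\{\ep,1\}$ such that $\bP(\tau_\infty\le T)>0$.
\end{enumerate}
\end{thm}

\begin{proof}
See Section \ref{s:bdd} for (i) and Section \ref{s:exp} for (ii).
\end{proof}

\begin{rem}
If $n(R)\le NR^\alpha$ for $R\geq1$ with $\alpha<2$, then $\lambda_*\ge(2-\alpha)/(2d)$, and every $\gamma<1-\alpha/2$ is allowed. By Lemma \ref{l:n}(i), the three cases of \cite[Theorem 3.10]{CH} have $\alpha=1$, $\alpha=1-\gamma$ and $\alpha=0$, respectively. So Theorem \ref{A}(i) contains them. Moreover, $\gamma$ no longer depends on $\lambda$. By \cite[Theorem 7.2]{K}, a global solution belongs a.s. to $C^{\alpha_1-1/p}([0,T];C^{\gamma-2\alpha_2-d/p})$ whenever $1/p<\alpha_1<\alpha_2<(\gamma-d/p)/2$.
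\end{rem}

\subsection{Continuous coefficients $\xi$}

The coefficient in Theorem \ref{A}(ii) oscillates on ever smaller scales. We now exclude this.

\begin{assumption}\label{a:xi}
$\xi\ge K^{-1}$, and $\xi$ is uniformly continuous in $x$, uniformly in $(\omega,t)$.
\end{assumption}

For explosion we use a weak form of radial monotonicity.

\begin{assumption}\label{a:f}
On $\bR^d\setminus\{0\}$ the measure $\mu$ has a density, again denoted by $f$, such that $f(x)\le Nf(y)$ whenever $0<|y|\le|x|$.
\end{assumption}

For $\kappa>1$ define
$$h(\kappa):=\liminf_{R\to\infty}\frac{n(R^\kappa)}{n(R)}\in[1,\infty].$$
Then $h(\kappa_1\kappa_2)\ge h(\kappa_1)h(\kappa_2)$.

\begin{thm}\label{B}
Under Assumption \ref{a:xi} the following hold.
\begin{enumerate}[(i)]
\item For every $\lambda>0$ there are $\kappa>1$ and $\ep>0$, depending only on $d,\gamma,\lambda$, such that $u$ is global if $h(\kappa)<1+\ep$.
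\item There is $\ep_0=\ep_0(d)>0$ with the following property. If $n(R)=R^{o(1)}$ and $h(\kappa)<1+\ep_0$ for some $\kappa\in(1,2]$, then $u$ is global whenever $d-1/\lambda<(\kappa-1)/48$.
\end{enumerate}
If Assumption \ref{a:f} holds, $\xi\ge K^{-1}$ and $\bP(u_0\neq0)>0$, then:
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item If $h\not\equiv1$, then $u$ explodes for all sufficiently large $\lambda$.
\item If $h\equiv\infty$, then $u$ explodes for all $\lambda>\lambda_*$.
\end{enumerate}
\end{thm}

\begin{proof}
See Section \ref{s:cont} for (i) and (ii), and Section \ref{s:exp} for (iii) and (iv).
\end{proof}

Let $\lambda_-$ be the infimum of the exponents for which $u$ is not global. Let $\lambda_+$ be the supremum of those for which it is global.

\begin{cor}\label{C}
Let Assumptions \ref{a:xi} and \ref{a:f} hold and $\bP(u_0\ne0)>0$. Then $u$ is global for every $\lambda$ if and only if $h\equiv1$. If moreover $n(R)=R^{\alpha+o(1)}$, then $\lambda_*=(2-\alpha)/(2d)$ and
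$$\begin{cases}
\lambda_-=\lambda_+=\infty&\text{if }h\equiv1,\\
\lambda_-=\lambda_+=\lambda_*&\text{if }h\equiv\infty,\\
\lambda_*<\lambda_-\le\lambda_+<\infty&\text{otherwise.}
\end{cases}$$
\end{cor}

\begin{proof}
The first assertion is Theorem \ref{B}(i) and (iii). If $n(R)=R^{\alpha+o(1)}$, then $\alpha<2$ by \eqref{e:ups}, and $\Upsilon(t)=t^{\alpha/2-1+o(1)}$. The case $h\equiv\infty$ follows from Theorems \ref{A}(i) and \ref{B}(iv). In the last case, $h(\kappa)<\infty$ for some $\kappa$. This forces $\alpha=0$ and $h(\kappa^{1/j})\le h(\kappa)^{1/j}\to1$. So Theorem \ref{B}(ii) and (iii) apply.
\end{proof}

\begin{thm}\label{D}
Let Assumption \ref{a:xi} hold and $\bP(u_0\ne0)>0$. Let $f$ be a function that is bounded outside each neighborhood of $0$ and satisfies $f(x)\sim c_0(\log(1/|x|))^\beta$ as $x\to0$, where $c_0,\beta>0$. Then, for some $c_d>0$ depending only on $d$,
$$\frac1d+\frac{c_d}{1+\beta}\le\lambda_-\le\lambda_+\le\frac{(1+\beta)^{1+1/\beta}}{\beta d}.$$
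Moreover, for each $\lambda$ the solution is global if $\beta<\beta_0(d,\gamma,\lambda)$.
\end{thm}

\begin{proof}
See Section \ref{s:exp}.
\end{proof}

\begin{example}[\textbf{Slowly varying kernels}]\label{ex}
Let $\varphi$ be increasing, unbounded and slowly varying. Suppose that $f(x)\sim\varphi(1/|x|)$ at $0$ and that $f$ is bounded away from the origin. A radially decreasing covariance of this kind is $\int_1^\infty e^{-t^2|x|^2}d\varphi(t)$. For a standard Gaussian vector $\mathcal N$,
$$\int e^{-|\zeta|^2/(2R^2)}\nu(d\zeta)=\bE f(\mathcal N/R)\sim\varphi(R).$$
Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT} gives $n(R)\sim\varphi(R)$, so $\lambda_*=1/d$. The choices $\varphi(R)=\log\log R$, $(\log R)^\beta$ and $\exp\sqrt{\log R}$, for large $R$, give $h(\kappa)=1$, $\kappa^\beta$ and $\infty$, respectively. Thus all three cases of Corollary \ref{C} occur among unbounded covariances with the same $\lambda_*$.
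\end{example}

\begin{example}[\textbf{Continuous and Riesz kernels}]
If $f$ is continuous, then $\nu$ is finite and $h\equiv1$. If $f(x)=|x|^{-\alpha}$ with $0<\alpha<2\wedge d$, then $h\equiv\infty$ and $\lambda_\pm=(2-\alpha)/(2d)$. This is the value conjectured in \cite{SZ} for bounded domains.
\end{example}

\section{Proof of global solvability for a bounded coefficient}\label{s:bdd}

In this section and the next, we multiply $u_0$ by the indicator of an $\mathcal F_0$-event of probability close to one. We may then assume that its norms in $H_p^{\gamma-2/p}$ and $L_1$, and hence in $L_\infty$, are bounded by a constant. By Lemma \ref{l:mass}, $u$ is global if, for all $T$ and all large $S$,
\begin{equation}\label{e:goal}
\liminf_{M\to\infty}\bP(\tau_M\le\theta_S\wedge T)=0 .
\end{equation}
We fix $S$ and $T$, and allow constants to depend on them. Put
$$\omega_M(r):=\sup_{t\le\tau_M\wedge\theta_S\wedge T}\ \sup_{|x-y|\le r}|u(t,x)-u(t,y)| .$$

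\begin{lem}\label{l:mod}
For every $\delta>0$ there is $N$ such that, for $r\le1\le M$,
$$\bE\,\omega_M(r)\le N\big(1+M^{1+\lambda}r^{-\delta}\Upsilon(r^{-2})^{1/2}\big).$$
\end{lem}

\begin{proof}
Take $s\in(0,\gamma)$ with $s\le\delta\gamma$, and $m>(d+2)/s$. Let $g=\xi u^{1+\lambda}\boldsymbol v\,1_{t\le\tau_M\wedge\theta_S\wedge T}$. On this time interval $\|u^{1+\lambda}\|_{L_m}\le M^{1+\lambda}S^{1/m}$. Lemma \ref{l:mult} gives
$$\|(r^{-2}-\Delta)^{(s-1)/2}g\|_{L_m(l_2)}\le NA,\qquad A:=M^{1+\lambda}\Upsilon_s(r^{-2})^{1/2}.$$
Split $g=g_1+g_2$ with $g_1=e^{r^2\Delta}g$. The symbols
$$e^{-|r\zeta|^2}(1+|r\zeta|^2)^{\frac{1-s}2},\qquad(1-e^{-|r\zeta|^2})(1+|r\zeta|^{-2})^{\frac{1-s}2}\Big(\frac{|\zeta|^2}{1+|\zeta|^2}\Big)^{\frac{1-s}2}$$
satisfy Mikhlin's condition uniformly in $r$. Therefore
$$\|g_1\|_{L_m(l_2)}\le Nr^{s-1}A,\qquad\|g_2\|_{H^{s-1}_m(l_2)}\le NA.$$
Up to the stopping time, $u=z_0+z_1+z_2$. Here $z_0$ solves the equation without noise with data $u_0$, and $z_1,z_2$ solve the linear equations with noise terms $g_1,g_2$ and zero data. Theorem \ref{t:K} gives
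$$\bE\sup|z_0|\le N,\qquad\bE\sup_t|z_1|_{C^{1-s}}\le Nr^{s-1}A,\qquad\bE\sup|z_2|\le NA.$$
Hence $\bE\,\omega_M(r)\le N(1+A)$. Finally, H\"older's inequality and \eqref{e:ups} give, for $t\geq1$,
$$\Upsilon_s(t)\le\Upsilon(t)^{1-s/\gamma}\Upsilon_\gamma(1)^{s/\gamma}\le Nt^{s/\gamma}\Upsilon(t).$$
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}(i)}]
Choose $\vartheta>1$ and $\lambda'$ with $\lambda\vartheta<\lambda'<\lambda_*$. By \eqref{e:ls}, $\Upsilon(r^{-2})\le r^{2d\lambda'}$ along a sequence $r\to0$. Let $M=r^{-d\vartheta}$. On $\{\tau_M\le\theta_S\wedge T\}$, compare the maximum of $u(\tau_M)$ with its average over a ball of radius $r$. This gives $M\le NSr^{-d}+\omega_M(r)$, so $\omega_M(r)\ge M/2$ for small $r$. By Lemma \ref{l:mod}, the probability of this event is at most $N(M^{-1}+r^{d(\lambda'-\lambda\vartheta)-\delta})$. Taking $\delta$ small proves \eqref{e:goal}.
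\end{proof}

\section{Proof of global solvability for a continuous coefficient}\label{s:cont}

If $n$ is almost constant over a long range of frequencies, then the noise is almost constant in space over the corresponding range of scales. Lemma \ref{l:level} exhibits a functional that decreases in mean under a spatially constant noise. Lemma \ref{l:bar} applies it on small balls and shows that $u$ is unlikely to cross the corresponding range of heights.

Let $0<\lambda\le\lambda_1$, $0<q\le1/(4+8\lambda_1)$ and $s:=\frac12+2\lambda$. For an integer $m>2$ define
$$G(z):=\begin{cases}z^m,&z\le1,\\1+m(z-1),&z>1,\end{cases}\qquad
H(z):=\begin{cases}mz^{m+\lambda},&z\le1,\\m+m(1+\lambda)(z-1),&z>1.\end{cases}$$
Then $G''=m(m-1)z^{m-2}1_{z<1}$, and for $z\geq0$,
\begin{equation}\label{e:G}
G\le z^m,\qquad G\le zG'\le mG,\qquad H\le z^{1+\lambda}G',\qquad H\le m(1+\lambda)G.
\end{equation}
Given a finite measure $\pi$, a bounded function $w\ge0$ and a level $M>0$, we write $z=w/M$ and
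\begin{equation}\label{e:ZYI}
Z:=\int G(z)\,d\pi,\qquad Y:=\int H(z)\,d\pi,\qquad I:=\int z^{2+2\lambda}G''(z)\,d\pi .
\end{equation}
Terms containing a negative power of $Z$ are set to zero when $Z=0$.

\begin{lem}\label{l:level}
If $mq\ge1+4\lambda_1$ and $mq^2\ge96\lambda_1(1+\lambda_1)$, then for every $M_1>0$,
$$\int_{M_1}^\infty M^s\big[Z^{q-1}I-(1-q)Z^{q-2}Y^2\big]\frac{dM}M\le-\frac18\int_{M_1}^\infty M^sZ^q\frac{dM}M+NM_1^sZ(M_1)^q,$$
where $N=N(m,\lambda_1)$.
\end{lem}

\begin{proof}
We may assume $Z>0$. Let $\partial:=-M\,d/dM$, which acts under the integral sign as $z\,d/dz$, and put $Z_1:=\partial Z$. Write $H=zG'+\lambda G+H_0$. Then $H_0=mz^m(z^\lambda-1)-\lambda z^m$ for $z\le1$, and $H_0=-\lambda$ for $z>1$. In particular,
$$H_0\le0,\qquad zH_0'=-m(m+\lambda)z^m(1-z^\lambda)1_{z<1}.$$
With $Y_0:=\int H_0\,d\pi$, the inequality $Y^2\ge2Z_1Y-Z_1^2$ becomes
$$-(1-q)Z^{q-2}Y^2\le(Z_1+2Y_0)\,\partial(Z^{q-1})-2\lambda(1-q)Z^{q-1}Z_1 .$$
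Integrate the first term by parts against $M^sdM/M$. There is no contribution from infinity, because $Z=O(M^{-m})$ and $mq\ge2s$. The left side of the lemma is thus at most $mM_1^sZ(M_1)^q$ plus
$$\int_{M_1}^\infty M^sZ^{q-1}\Big\{I+s(Z_1+2Y_0)-\partial Z_1-2\partial Y_0-2\lambda(1-q)Z_1\Big\}\frac{dM}M .$$
We have $\partial Z_1=Z_1+\int z^2G''d\pi$ and $s-1-2\lambda(1-q)\le-\frac14$. Hence the braces are at most
$$-\tfrac14Z_1+\int_{\{z<1\}}z^m\Psi(z)\,d\pi,\qquad\Psi(z):=m(m-1)(1-z^\lambda)^2+2m(1+\lambda)(1-z^\lambda).$$

It remains to bound the contribution of $\Psi$. On $\{w<M_1\}$ we use $\Psi\le N$ and
$$Z^{q-1}\int_{\{w<M_1\}}z^md\pi\le\Big(\int_{\{w<M_1\}}z^md\pi\Big)^q\le\Big(\frac{M_1}M\Big)^{mq}Z(M_1)^q .$$
This part contributes at most $NM_1^sZ(M_1)^q$.

At a point where $w\ge M_1$, put $M=we^t$ and $j(t):=M^sZ^{q-1}z^m$ for $t>0$. By \eqref{e:G}, $M^mZ$ is nondecreasing in $M$. So $e^{(mq-s)t}j(t)$ is nonincreasing. The probability density proportional to $j$ is therefore stochastically dominated by the exponential law with rate $mq/2$. Since $\Psi(e^{-t})\le\lambda^2m^2t^2+2\lambda(1+\lambda)mt$, we get
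$$\int_0^\infty j(t)\Psi(e^{-t})\,dt\le\frac{12\lambda(1+\lambda)}{q^2}\int_0^\infty j\,dt\le\frac m8\int_0^\infty j\,dt .$$
Now integrate in $\pi$ and use $m\int_{\{z<1\}}z^md\pi\le Z_1$. This part contributes at most $\frac18\int_{M_1}^\infty M^sZ^{q-1}Z_1\,dM/M$. As $Z_1\ge Z$, the lemma follows.
\end{proof}

\begin{lem}\label{l:bar}
Given $\lambda_1$, $q$ as above and $\eta\in(0,1)$, there is $\ep=\ep(d,\lambda_1,q,\eta)>0$ with the following property. Let Assumption \ref{a:xi} hold, $\lambda\le\lambda_1$, $1<\kappa_1<\kappa$ and $h(\kappa)<1+\ep$. Then there are a constant $\Lambda\ge1$ and a sequence $r\to0$ such that, with
$$\ell:=r^{\kappa_1},\quad\Theta:=\frac r\ell,\quad M_1:=\Big(\frac\Lambda{r^2n(1/r)}\Big)^{\frac1{2\lambda}},\quad M_0:=M_1\Theta^{-\eta},$$
we have, whenever $M_0\ge1$ and $M_2\ge4M_1$,
\begin{equation}\label{e:bar}
\bP(\tau_{M_2}\le\theta_S\wedge T)\le N\,\frac{\bE\,\omega_{M_2}(\ell)}{M_0}+N\Big(\frac{M_1}{M_2}\Big)^{1/2}\frac{\Theta^{dq}}{(M_1r^d)^2}.
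\end{equation}
\end{lem}

\begin{proof}
Fix $m$ as in Lemma \ref{l:level} and such that
\begin{equation}\label{e:m}
mq\ge(4+2\lambda_1)(1+d/\eta).
\end{equation}
The constants $\ep\le1/4$ and $\Lambda$ are chosen in Step 3. We write $n_r:=n(1/r)$.

\emph{Step 1. The mollified equation.}
Let $\phi\in C_c^\infty(B_{1/2})$ be an even probability density, and $\phi_\ell=\ell^{-d}\phi(\cdot/\ell)$. Take $R\to\infty$ with $n(R^\kappa)\le(1+\ep)n(R)$, and set $r:=1/(R\log R)$. For $|y|\le2r$, consider
$$\langle\phi_\ell,\phi_\ell(\cdot-y)\rangle_f=\int\cos(\zeta\cdot y)|\hat\phi(\ell\zeta)|^2\nu(d\zeta).$$
The region $|\zeta|\le R$ contributes $(1+o(1))n(R)$. The region $R<|\zeta|\le R^\kappa$ contributes at most $\ep n(R)$ in absolute value. The rest is at most $N_j\ell^{-j}R^{-\kappa(j-2)}$ for each $j\geq2$, which tends to zero for large $j$. Also $n(R)\le n_r\le(1+\ep)n(R)$. After discarding finitely many $r$, we obtain
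\begin{equation}\label{e:flat}
|\langle\phi_\ell,\phi_\ell(\cdot-y)\rangle_f-n_r|\le3\ep n_r\qquad(|y|\le2r).
\end{equation}
We may also assume that $\ell\le r/2$, and that $|\xi(t,y)/\xi(t,x)-1|\le\ep$ for $|x-y|\le2r$.

Let $\varrho$ be the minimum of $\tau_{M_2}\wedge\theta_S\wedge T$ and the first time at which $\sup_{|x-y|\le\ell}|u(t,x)-u(t,y)|\ge\ep M_0$. Put $w:=\phi_\ell*u$. For $t<\varrho$ we have $|u-w(y)|\le\ep M_0$ on $B_{\ell/2}(y)$.

Write $Lu=D_iD_j(a^{ij}u)+D_i(\tilde b^iu)+\tilde cu$ with bounded $\tilde b^i,\tilde c$. Then
$$dw(y)=\big[D_i(a^{ij}D_jw+e^i)+e^0\big](y)\,dt+(g_y,v_k)\,dW^k,\qquad g_y:=\xi u^{1+\lambda}\phi_\ell(y-\cdot),$$
where $e^0=\phi_\ell*(\tilde cu)$ and
$$e^i=(D_j\phi_\ell)*(a^{ij}u)-a^{ij}\,(D_j\phi_\ell)*u+\phi_\ell*(\tilde b^iu).$$
Since $a^{ij}$ is Lipschitz, $|e^0|+|e^i|\le N(w\vee M_0)$.

Fix $x$ and put $A:=\xi(t,x)^2n_r$. Let $y,y'\in B_r(x)$. By \eqref{e:flat} and the positivity of $\mu$,
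\begin{equation}\label{e:cov}
\begin{aligned}
\Big|\frac{\langle g_y,g_{y'}\rangle_f}{A\,(w(y)w(y'))^{1+\lambda}}-1\Big|&\le N(\lambda_1)\,\ep&&\text{if }w(y),w(y')\ge M_0,\\
\|g_y\|_f^2&\le Nn_rM_0^{2+2\lambda}&&\text{if }w(y)<M_0.
\end{aligned}
\end{equation}
In all cases $\langle g_y,g_{y'}\rangle_f\ge0$.

\emph{Step 2. One ball and one level.}
Take $\chi\in C_c^\infty(B_1)$ with $1_{B_{1/2}}\le\chi\le1$, and put $\chi_x:=\chi((\cdot-x)/r)$. For $M\ge M_1$, define $Z,Y,I$ by \eqref{e:ZYI} with $\pi(dy)=r^{-d}\chi_x^m\,dy$. Put also
\begin{gather*}
E:=\int G''(z)|\nabla z|^2d\pi,\qquad \tilde Z:=r^{-d}\int_{B_r(x)}G(z)\,dy,\\
J:=\frac{M_0^2}{M^2}\,r^{-d}\int_{\{w<M_0\}}(\chi_xz)^{m-2}dy,\qquad U:=\Big(\frac1{M_1r^d}\int_{B_{2r}(x)}u\,dy\Big)^{2+2\lambda}.
\end{gather*}
Since $G'$ is Lipschitz, It\^o's formula applies to $G(w(y)/M)$. We integrate it against $\pi$ and estimate three quantities.

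The first is the drift that comes from $L$. We integrate by parts and use $|D^j(\chi_x^m)|\le Nr^{-2}\chi_x^{m-2}$ for $j\le2$. With $\bar z:=(w\vee M_0)/M$, we have
$$G''\bar z^2+G'\bar z\le NG+N(M_0/M)^2z^{m-2}1_{w<M_0}.$$
Ellipticity and the inequalities of Young and H\"older then give
\begin{align*}
\frac1M\int G'(z)\big[D_i(a^{ij}D_jw+e^i)+e^0\big]d\pi
&\le-\frac E{2K}+\frac N{r^2}\Big(r^{-d}\!\int\chi_x^{m-2}G\,dy+J\Big)\\
&\le-\frac E{2K}+\frac N{r^2}\big(Z^{1-2/m}\tilde Z^{2/m}+J\big).
\end{align*}
The second is the It\^o correction. By \eqref{e:cov}, it is at most
$$\tfrac12AM^{2\lambda}(1+N(\lambda_1)\ep)I+Nn_rM^{2\lambda}J.$$
The third is the quadratic variation. By \eqref{e:G}, \eqref{e:cov} and $\int_{\{w<M_0\}}H\,d\pi\le mJ$,
$$\frac{d\langle Z\rangle}{dt}\ge AM^{2\lambda}\big(Y^2-N(\lambda_1)\ep Y^2-2mYJ\big).$$

Next we bound $J$. Let $Z_0:=\int_{\{w<M_0\}}z^md\pi\le Z$. H\"older's inequality gives $J\le N(M_0/M)^2Z_0^{1-2/m}$. Also $\sup_{B_r(x)}w\le N\ell^{-d}\int_{B_{2r}(x)}u$. Using \eqref{e:m}, we find
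\begin{align*}
Z^{q-1}J&\le N\Big(\frac{M_0}M\Big)^{mq}\Big(1\wedge\sup_{B_r(x)}\frac w{M_0}\Big)^{mq-2}\\
&\le N\Big(\frac{M_0}M\Big)^{mq}\Theta^{(d+\eta)(2+2\lambda)}U\le N\Big(\frac{M_1}M\Big)^{mq}U .
\end{align*}

Finally, $r^{-2}\le\Lambda^{-1}n_rM^{2\lambda}$, $Z\le\tilde Z$ and $I+Y\le N(m,\lambda_1)Z$. Apply It\^o's formula to $(Z+\delta)^q$, take expectations, and let $\delta\downarrow0$ in each term by monotone convergence. The positive terms are bounded, so
$$\bE Z_\varrho^q\le\bE Z^q_{t=0}+\bE\int_0^\varrho\mathcal A\,dt,$$
where
\begin{align*}
\mathcal A:={}&\frac q2AM^{2\lambda}\big[Z^{q-1}I-(1-q)Z^{q-2}Y^2+N_1\ep Z^q\big]-\frac q{2K}Z^{q-1}E\\
&+N_2n_rM^{2\lambda}\big[\Lambda^{-1}\tilde Z^q+(M_1/M)^{mq}U\big].
\end{align*}
Here $N_1=N_1(m,\lambda_1)\ge1$, and $N_2$ does not depend on $\Lambda$.

\emph{Step 3. All balls and all levels.}
Define
$$\mathcal Z(M):=\int Z^qdx,\quad\mathcal E(M):=\int Z^{q-1}E\,dx,\quad\mathcal U:=\int U\,dx,\quad\Phi:=\int_{M_1}^\infty M^{1/2}\mathcal Z\,\frac{dM}M .$$
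By $G\le z^m$ and the bound on $\sup_{B_r(x)}w$,
\begin{equation}\label{e:crude}
\int\tilde Z^qdx\le NM^{-mq}\|u\|_{L_\infty}^{mq-1}\Theta^dS .
\end{equation}
So the positive terms of $M^{1/2}\mathcal A$ are integrable against $dx\,dM/M$, and Fubini's theorem applies. Covering $B_r$ by finitely many balls of radius $r/2$ shows that, for $g\ge0$,
\begin{equation}\label{e:cover}
\int\Big(\int_{B_r(x)}g\Big)^qdx\le N\int\Big(\int_{B_{r/2}(x)}g\Big)^qdx .
\end{equation}
In particular $\int\tilde Z^qdx\le N\mathcal Z$.

Set $\ep:=1/(16N_1)$ and apply Lemma \ref{l:level} for each $x$. Recall that $K^{-2}n_r\le A\le K^2n_r$, and take $\Lambda$ large enough to absorb the term with $\tilde Z^q$. We obtain
\begin{equation}\label{e:drift}
\begin{aligned}
\int\!\!\int_{M_1}^\infty M^{1/2}\mathcal A\,\frac{dM}M\,dx\le{}&-\frac1N\int_{M_1}^\infty\big(n_rM^s\mathcal Z+M^{1/2}\mathcal E\big)\frac{dM}M\\
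&+Nn_rM_1^s\big(\mathcal Z(M_1)+\mathcal U\big).
\end{aligned}
\end{equation}

We now absorb $\mathcal Z(M_1)$. Let $\Gamma\ge1$ and $M\in[\Gamma M_1,2\Gamma M_1]$. Treating $z\le2$ and $z>2$ separately gives
$$G(w/M_1)\le4\Gamma G(z)+(4\Gamma)^m(z\wedge1)^m .$$
By Rellich's theorem, for every $\delta>0$,
$$\int_{B_{1/2}}v^2\le\delta\int_{B_{1/2}}|\nabla v|^2+N_\delta\Big(\int_{B_{1/2}}|v|^{2/m}\Big)^m .$$
Rescale this to $B_{r/2}(x)$ and take $v=(z\wedge1)^{m/2}$. Since $mq\ge2+2\lambda$ and $(r^2E)^q\le r^2Z^{q-1}E+Z^q$, we get
$$\Big(r^{-d}\int_{B_{r/2}(x)}(z\wedge1)^m\Big)^q\le\delta^q\big(r^2Z^{q-1}E+Z^q\big)+N_\delta U .$$
Together with \eqref{e:cover}, this shows that for every $\delta'\in(0,1)$,
$$\mathcal Z(M_1)\le\big((4\Gamma)^q+1\big)\mathcal Z(M)+\delta'r^2\mathcal E(M)+N(\Gamma,\delta')\,\mathcal U .$$
Multiply by $n_rM_1^s=\Lambda r^{-2}M_1^{1/2}$. The first two terms on the right become at most
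$$\big((4\Gamma)^q+1\big)\Gamma^{-s}\,n_rM^s\mathcal Z(M)+\delta'\Lambda M^{1/2}\mathcal E(M).$$
Average over $M\in[\Gamma M_1,2\Gamma M_1]$ with respect to $dM/M$. As $q<s$, these two terms are absorbed by the negative integral in \eqref{e:drift} when $\Gamma$ is large and $\delta'$ is small. Hence the left side of \eqref{e:drift} is at most $Nn_rM_1^s\,\mathcal U$.

\emph{Step 4. Conclusion.}
By Jensen's inequality and Lemma \ref{l:n},
$$n_rM_1^{2+2\lambda}\,\mathcal U\le Nr^{-2d}\int\|u^{1+\lambda}1_{B_{2r}(x)}\|_f^2\,dx\le Nr^{-d}\|u^{1+\lambda}\|_f^2 .$$
The condition $M_0\ge1$ means $\Theta^\eta\le M_1$. So \eqref{e:crude} and \eqref{e:m} give $\Phi_{t=0}\le NM_1^{1/2-mq}\Theta^d\le NM_1^{-3/2}$. Lemma \ref{l:mass} now yields
$$\bE\,\Phi_\varrho\le Nr^{-d}M_1^{-3/2}.$$

Suppose that $\tau_{M_2}\le\theta_S\wedge T$ and $\omega_{M_2}(\ell)<\ep M_0$. Then $\varrho=\tau_{M_2}$, and at this time $w\ge M_2/2$ on some ball $B_{\ell/2}(y_0)$. Hence $Z\ge\Theta^{-d}/N$ for $x\in B_{r/4}(y_0)$ and $M\in[M_2/4,M_2/2]$. This gives $\Phi_\varrho\ge r^dM_2^{1/2}\Theta^{-dq}/N$. Chebyshev's inequality, applied to $\Phi_\varrho$ and to $\omega_{M_2}(\ell)$, proves \eqref{e:bar}.
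\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}(i) and (ii)}]
In both cases we verify \eqref{e:goal} by means of \eqref{e:bar}.

(i) Let $\lambda_1=\lambda$ and $\sigma:=\gamma/(2+2\lambda)$. Choose an admissible $q\le\sigma/(4d)$, and $\kappa_1$ with $\kappa_1\sigma>8d+1/\lambda$. Put $\kappa=2\kappa_1$ and $\eta=\gamma/(2\lambda\kappa_1)$. Take $\ep$ from Lemma \ref{l:bar}, and let $M_2=\ell^{-\sigma}$.

By \eqref{e:ups}, $N^{-1}r^{-\gamma/\lambda}\le M_1\le Nr^{-1/\lambda}$. Hence $M_0\to\infty$ and $M_2/M_1\to\infty$. Lemma \ref{l:mod} with $\delta=\gamma/2$ gives $\bE\,\omega_{M_2}(\ell)\le N$. So the right side of \eqref{e:bar} is at most $N/M_0+Nr^{-2d}\ell^{\sigma/4}$, which tends to zero.

(ii) Here $\Upsilon(t)=t^{-1+o(1)}$ and $\lambda_*=1/d$. By Theorem \ref{A}(i) and the condition on $\lambda$, we may assume $1/d\le\lambda\le2$. Let $\ep_0$ be the constant of Lemma \ref{l:bar} for $\lambda_1=2$, $q=1/(24d)$ and $\eta=1/4$. Choose $\kappa_1\in(1,\kappa)$ with $d-1/\lambda<(\kappa_1-1)/48$, and let $M_2=M_1\Theta^{1/6}$.

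We have $M_1=r^{-1/\lambda+o(1)}$ and $\Theta=r^{1-\kappa_1}\le r^{-1}$, so $M_0\to\infty$. By Lemma \ref{l:mod}, the right side of \eqref{e:bar} is at most
$$N/M_0+\Theta^{-1/4}r^{-2\delta+o(1)}+\Theta^{-1/24}r^{-2(d-1/\lambda)+o(1)}.$$
For small $\delta$ this tends to zero.
\end{proof}

\section{Proof of explosion}\label{s:exp}

All statements on explosion follow from the next lemma. At height $M$, the radius $r$ is a scale at which the noise dominates the diffusion, and $R$ is a distance beyond which the noise is weakly correlated.

\begin{lem}\label{l:exp}
Let $\bP(u_0\ne0)>0$, $T>0$, $m>1$ and $\eta\in(0,1)$. Suppose that for large $M$ there are radii $r=r(M)\le R=R(M)$, with $r(M)$ nonincreasing, such that
\begin{equation}\label{e:rad}
\lim_{M\to\infty}M^{2\lambda}r^2n(1/r)=\infty,\qquad R^d\le M^{-m-\eta}.
\end{equation}
\begin{enumerate}[(a)]
\item Let $\xi\ge K^{-1}$ and $0\le\rho<1-1/m$. Suppose that, for large $M$,
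\begin{equation}\label{e:rho}
\langle g,g'\rangle_f\le\rho\,\|g\|_f\|g'\|_f
\end{equation}
for all bounded $g,g'\ge0$ supported in cubes of side $2r$ whose centers are more than $R$ apart. Then $\bP(\tau_\infty\le T)>0$.
\item Without \eqref{e:rho}, there are $\ep\in(0,1)$ and a predictable $\xi$ with values in $\{\ep,1\}$ such that $\bP(\tau_\infty\le T)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1. Reaching a large mass.}
In case (b) we begin with $\xi\equiv1$. We may assume that $\tau_\infty>T$ a.s. for the present $\xi$, since otherwise we are done. Let $X:=(u,\psi)$, and let $u_j$ be the integral of $u$ over $j+[0,1)^d$, $j\in\bZ^d$. By Jensen's inequality and Lemma \ref{l:n}(ii),
$$\psi(j)u_j^{1+\lambda}\le N\|\xi u^{1+\lambda}\psi\|_f.$$
Summing the resulting bounds for $\psi(j)u_j$ gives $X^{1+\lambda}\le N\|\xi u^{1+\lambda}\psi\|_f$. Thus $d\langle X\rangle\ge N^{-1}X^{2+2\lambda}dt$, while the drift of $X$ is at least $-NX$.

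Suppose that $\bE\sup_{t\le T/2}X^k<\infty$ for some $k\geq2$. By It\^o's formula, localization and Jensen's inequality, the continuous function $y=\bE X^k$ satisfies
$$y'\ge N^{-1}k^2y^{1+2\lambda/k}-Nky$$
in the sense of distributions, with $N$ independent of $k$. Also $y(0)^{1/k}\ge\bE X(0)>0$. For large $k$ this forces $y$ to blow up before time $T/2$, a contradiction.

Fix $k$ with $\bE\sup_{t\le T/2}X^k=\infty$. Since $X\le N\max_ju_j$, there are arbitrarily large $A$ such that
\begin{equation}\label{e:start}
\bP(\sigma_0\le T/2)\ge A^{-k-1},\qquad\sigma_0:=\inf\{t:\max_ju_j(t)\ge A\}.
\end{equation}

\emph{Step 2. One scale.}
Fix a large $M$. Take $0\le\chi\in C_c^\infty((-1,1)^d)$ with $\sum_j\chi(\cdot-j)=1$, and put
$$\chi_j:=r^{-d}\chi(\cdot/r-j),\qquad X_j:=(u,\chi_j),\qquad g_j:=u^{1+\lambda}\chi_j .$$
Let $G(x):=[x(1-M/x)_+^3]^m$. This function is $C^2$ and vanishes on $[0,M]$. Since $G^{1/m}$ is convex and $G/x^m$ is nondecreasing,
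\begin{equation}\label{e:G2}
(G')^2\le\tfrac m{m-1}GG'',\qquad xG'\ge mG,\qquad xG''\ge(m-1)G' .
\end{equation}
Define
\begin{gather*}
V:=r^d\sum_jG(X_j),\qquad V^*:=\max_j\,r^d\!\!\sum_{r|i-j|\le R}\!\!G(X_i),\qquad\tilde V:=r^d\sum_jX_jG'(X_j)\ge V,\\
D(\xi):=r^d\sum_jG''(X_j)\|\xi g_j\|_f^2,\qquad Q(\xi):=\Big\|r^d\sum_jG'(X_j)\xi g_j\Big\|_f^2 .
\end{gather*}
As $u$ is continuous in $C_0$, only finitely many $j$ contribute on each compact subinterval of $[0,\tau_\infty)$. The quadratic variation of $V$ has density $Q(\xi)$, and its drift is $\frac12D(\xi)+r^d\sum_jG'(X_j)(u,L^*\chi_j)$.

We have $|L^*\chi_j|\le Nr^{-2}\sum_{|i-j|_\infty\le1}\chi_i$ and $G'(X_j)X_i\le G'(X_j)X_j+G'(X_i)X_i$. So the second part of the drift is at least $-Nr^{-2}\tilde V$. On the other hand, Lemma \ref{l:n} and Jensen's inequality give $\|g_j\|_f^2\ge N^{-1}n(1/r)X_j^{2+2\lambda}$. With \eqref{e:G2}, this yields
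\begin{equation}\label{e:D}
D(1)\ge N^{-1}M^{2\lambda}n(1/r)\,\tilde V .
\end{equation}
Let $\delta\in(0,1)$ and $c_1>0$ be constants, and suppose that
\begin{equation}\label{e:Gam}
\Gamma(\xi):=D(\xi)-(1+\delta)\,Q(\xi)/V\ge c_1D(1).
\end{equation}
By \eqref{e:rad} and \eqref{e:D}, for large $M$ the drift of $V^{-\delta}$ is then at most
$$-\tfrac\delta2V^{-\delta-1}\big(c_1D(1)-Nr^{-2}\tilde V\big)\le-r^{-2}V^{-\delta}.$$
So $e^{t/r^2}V^{-\delta}$ is a local supermartingale as long as $V>0$ and \eqref{e:Gam} holds.

We claim that $\delta$ and $c_1$ can be chosen, independently of $M$, so that \eqref{e:Gam} can be achieved whenever $0<V^*\le\delta V$.

In case (a), expand $Q(\xi)$ as a double sum. For pairs with $r|i-j|>R$, use \eqref{e:rho}, \eqref{e:G2} and the Cauchy--Schwarz inequality. For the other pairs, put $G_j=G(X_j)$ and $d_j=G''(X_j)\|\xi g_j\|_f^2$, and use \eqref{e:G2} with $2\sqrt{G_iG_jd_id_j}\le G_id_j+G_jd_i$. The result is
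$$Q(\xi)\le\tfrac m{m-1}(\rho V+V^*)\,D(\xi).$$
Since $\rho m/(m-1)<1$ and $D(\xi)\ge K^{-2}D(1)$, \eqref{e:Gam} holds for small $\delta$ and $c_1$.

In case (b), call $\xi$ a \emph{pattern} if it equals $\ep$ or $1$ on each cube $C_i=r(i+[0,1)^d)$. Let $\operatorname{Av}$ denote the average over patterns with independent values, the value $1$ having probability $\ep$. Each value has mean at most $2\ep$ and second moment in $[\ep,1]$. The support of each $\chi_j$ meets at most $2^d$ cubes, and each cube meets at most $2^d$ supports. Therefore $\operatorname{Av}D(\xi)\ge2^{-d}\ep D(1)$, and
\begin{align*}
\operatorname{Av}Q(\xi)&\le4\ep^2Q(1)+2^dr^{2d}\sum_jG'(X_j)^2\|g_j\|_f^2\\
&\le\tfrac m{m-1}\big(4\ep^2V+2^dV^*\big)D(1).
\end{align*}
Choose $\ep$ small, and then $\delta$ and $c_1$ small. Then $\operatorname{Av}\Gamma(\xi)\ge2c_1D(1)$, so some pattern satisfies $\Gamma(\xi)\ge2c_1D(1)$.

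\emph{Step 3. The stages.}
Let $\iota:=\eta/(2m)$ and
$$M_0:=\sqrt A,\qquad M_{l+1}:=M_l^{1+\iota},\qquad y_l:=M_l^{-\eta/4},\qquad y_l':=y_l^{1+\iota/2}.$$
Write $r_l,R_l,V_l,V_l^*$ for the objects of Step 2 at height $M_l$. Stage $l$ starts at $\sigma_l$. It ends at the first time $\sigma_{l+1}\ge\sigma_l$ at which $V_l\le y_l'$ or $V_l^*\ge\delta V_l$. If $V_l\le y_l'$, the stage \emph{fails} and the procedure stops. The procedure also stops at $T\wedge\tau_\infty$.

We claim that, for large $A$, each stage starts with $V_l\ge y_l$. Let $C$ be a cube of side $\ell\ge r_{l+1}$. H\"older's inequality and $x^m\le N(G(x)+M^m)$ give
$$\ell^d\Big(\ell^{-d}\int_Cu\Big)^m\le Nr_{l+1}^d\sum_{i:\,\operatorname{supp}\chi_i\cap C\ne\emptyset}G(X_i)+N\ell^dM_{l+1}^m ,$$
where the right side refers to height $M_{l+1}$. If stage $l$ ends without failing, then $V_l^*\ge\delta y_l'$. Sum the last inequality over the cubes of side $2r_l$ that realize $V_l^*$. They have bounded overlap and total volume at most $NR_l^d$. Hence
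$$V_{l+1}\ge N^{-1}y_l'-NR_l^dM_{l+1}^m\ge N^{-1}y_l'-Ny_l^2\ge y_l^{1+\iota}=y_{l+1}.$$
The same inequality for a unit cube gives $V_0\ge N^{-1}A^m-NM_0^m\ge y_0$ at time $\sigma_0$. This proves the claim.

In case (b) we define $\xi$ along the way, keeping $\xi=1$ up to $\sigma_0$. When a stage of positive length begins, we choose measurably a pattern with $\Gamma(\xi)\ge2c_1D(1)$. We keep it until $\Gamma(\xi)\le c_1D(1)$ or the stage ends, and then we choose again. Each pattern is used on a left-open stochastic interval, and $\xi=1$ after all these intervals. Thus $\xi$ is predictable. The recursion is consistent, because the solution up to a stopping time depends only on $\xi$ up to that time.

The switching times cannot accumulate within one stage before $\tau_\infty$. Indeed, near an accumulation time only finitely many cubes matter, and hence only finitely many patterns. For each of them $\Gamma(\xi)/D(1)$ is continuous in time, by $V_l\ge y_l'$ and \eqref{e:D}. So this ratio cannot fall from $2c_1$ to $c_1$ infinitely often.

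\emph{Step 4. Conclusion.}
In both cases \eqref{e:Gam} holds throughout each stage. By the maximal inequality, the conditional probability that $e^{(t-\sigma_l)/r_l^2}V_l^{-\delta}$ reaches $(y_l')^{-\delta}$ during stage $l$ is at most $(y_l'/y_l)^\delta$. For large $A$ these numbers sum to at most $1/2$.

Consider the event that $\sigma_0\le T/2$, that none of these levels is reached, and that $\|u\|_{L_1}\le A^{k+2}$ on $[0,T\wedge\tau_\infty)$. By \eqref{e:start} and Lemma \ref{l:mass}, its probability is at least $\frac12A^{-k-1}-NA^{-k-2}>0$.

On this event no stage fails, and $V_l\le r_l^{-dm}A^{m(k+2)}$. Since $r_l\le M_l^{-1/d}$, stage $l$ lasts at most
$$\delta r_l^2\log\big(r_l^{-dm}A^{m(k+2)}/y_l'\big)\le Nr_l^2\log(1/r_l).$$
For large $A$ these durations sum to less than $T/2$. If $\tau_\infty>T$, then all stages are completed before time $T$. But $V_l>0$ implies $\|u(\sigma_l)\|_{L_\infty}\ge M_l\to\infty$, which is impossible. Hence $\tau_\infty\le T$ on this event.
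\end{proof}

\begin{lem}\label{l:r}
If $\lambda>\lambda_*$, there are $\vartheta>1$ and a nonincreasing function $r(M)\le M^{-\vartheta/d}$, defined for large $M$, such that $M^{2\lambda}r^2n(1/r)\to\infty$.
\end{lem}

\begin{proof}
Let $\Upsilon^*(\ell):=\sup_{r\le\ell}r^2n(1/r)$. A dyadic decomposition and \eqref{e:ups} give, for small $\ell$,
$$\Upsilon(\ell^{-2})\le4\sum_{j\ge0}\min\big\{\Upsilon^*(\ell),N(2^{-j}\ell)^{2\gamma}\big\}\le N\log(1/\ell)\,\Upsilon^*(\ell).$$
Take $\lambda'\in(\lambda_*,\lambda)$ and $\vartheta\in(1,\lambda/\lambda')$. By \eqref{e:ls}, $\Upsilon^*(\ell)>\ell^{2d\lambda'}$ for all small $\ell$. Let $r(M)$ be the least $r>0$ with $r^2n(1/r)\ge M^{-2\lambda'\vartheta}$. It exists by \eqref{e:ups} and the monotonicity of $n$, and it has the stated properties.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}(ii)}]
Apply Lemma \ref{l:exp}(b) with $r$ from Lemma \ref{l:r}, $R=r$ and $m+\eta<\vartheta$.
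\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}(iii) and (iv)}]
By Assumption \ref{a:f} and Lemma \ref{l:n}(i), for $|x|\ge R/2$ we have
$$f(x)\le NR^{-d}\mu(B_{R/2})\le Nn(1/R).$$
Together with Lemma \ref{l:n}(ii), this shows that, for $R\ge4\sqrt d\,r$, inequality \eqref{e:rho} holds with the factor $N_3\,n(1/R)/n(1/r)$.

For (iii), the inequality $h(\kappa^j)\ge h(\kappa)^j$ lets us choose $\kappa$ with $h(\kappa)>4N_3$. Take $m=2$, $\eta=1/2$, $\rho=1/4$, $R=M^{-3/d}$ and $r=R^\kappa$. Lemma \ref{l:exp}(a) then applies for every $\lambda>3\kappa/d$.

For (iv), take $r$ and $\vartheta$ from Lemma \ref{l:r}. Let $\kappa\in(1,\vartheta)$, $R=r^{1/\kappa}$ and $m+\eta<\vartheta/\kappa$. Since $h(\kappa)=\infty$, we have $n(1/R)/n(1/r)\to0$, and Lemma \ref{l:exp}(a) applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{D}}]
By Example \ref{ex}, $n(R)\sim c_0(\log R)^\beta$ and $h(\kappa)=\kappa^\beta$. The last assertion follows from Theorem \ref{B}(i). The lower bound follows from Theorem \ref{B}(ii) with $\kappa=1+\ep_0/(2+2\beta)$.

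For the upper bound, let $m=1+1/\beta$ and $\lambda d>m(1+\beta)^{1/\beta}$. Choose $\vartheta<(1+\beta)^{-1/\beta}$ with $\lambda d\vartheta>m$, and put $r=M^{-\lambda}$ and $R=r^\vartheta$. Since $n$ is unbounded, \eqref{e:rad} holds for small $\eta$. Inequality \eqref{e:rho} holds with the factor
$$\frac{\sup_{|x|\ge R/2}f(x)}{\inf_{0<|x|\le2\sqrt d\,r}f(x)}\longrightarrow\vartheta^\beta<\frac1{1+\beta}=1-\frac1m .$$
Lemma \ref{l:exp}(a) shows that $u$ explodes.
\end{proof}

\end{document}
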